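\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\epsilon}
\newcommand{\kmeans}{$k$-\textsc{means}}
\newcommand{\kmed}{$k$-\textsc{median}}
\newcommand{\ufl}{\textsc{uncapacitated facility location}}

\title{A Short Proof that Local Search Yields a PTAS\\ for $k$-Means in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \kmeans{} problem asks for $k$ centres that minimize the total squared distance from the data points to their closest centres. Friggstad, Rezapour and Salavatipour proved that, in doubling dimension $d$, local search with swaps of $d^{O(d)}\cdot\eps^{-O(d/\eps)}$ centres approximates the optimum within a factor of $1+\eps$.

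We give a short, deterministic and self-contained proof of this theorem, with the same bound on the swap size. One greedy pass over the pairs formed by a local and an optimal centre builds a graph in which adjacent edges have comparable lengths. One ball-growing lemma, applied twice, cuts this graph into the test swaps. One inequality then bounds the reassignment cost of every data point. The argument also handles other powers of the distance and non-uniform opening costs.
\end{abstract}

\section{Introduction}

Clustering summarizes a data set by a few representatives, and \kmeans{} is the standard way to measure the quality of such a summary. In its discrete form, the input consists of finite sets $\cX$ of data points and $\cC$ of candidate centres in a metric space $(V,\delta)$, and an integer $k$. The task is to choose $\cS\subseteq\cC$ with $|\cS|=k$ so as to minimize
\[ \cost(\cS)=\sum_{j\in\cX}\delta(j,\cS)^2 . \]
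Euclidean \kmeans{} is NP-hard in the plane~\cite{MNV09} and APX-hard in high dimension~\cite{ACKS15}, so it is natural to seek a polynomial-time approximation scheme (PTAS) in low dimension.

Local search repeatedly exchanges a few centres for others as long as this lowers the cost. Arya et al.~\cite{Arya04} showed that it is a $(3+\eps)$-approximation for \kmed{}, the variant in which distances are not squared. Kanungo et al.~\cite{Kanungo04} obtained the ratio $9+\eps$ for Euclidean \kmeans{}. In fixed dimension, Bandyapadhyay and Varadarajan~\cite{BV16} reached $1+\eps$ by allowing $(1+\eps)k$ centres.

Two independent papers removed the extra centres in 2016. Friggstad, Rezapour and Salavatipour~\cite{FRS} treated all doubling metrics by a randomized partition of the local and the optimal centres. Cohen-Addad, Klein and Mathieu~\cite{CKM} treated Euclidean and minor-free metrics, with swaps of size polynomial in $1/\eps$. Their proof combines separator theorems with a structure theorem on deleting centres from the optimum.

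Later work on local search in doubling metrics, for outliers~\cite{FKRS} and for stable instances~\cite{FKS}, builds on the analysis in~\cite{FRS}. Much faster approximation schemes now exist~\cite{CFS,CKSS}, but they use dynamic programming and do not bound the cost of a local optimum. We know of no analysis of local search in doubling metrics that is simpler than the original one.

\subsection{Our result and technique}

We give a new proof of the main theorem of~\cite{FRS}. Throughout, $0<\eps\le 1/2$.

\begin{theorem}[\cite{FRS}]\label{thm:main}
There is $\rho=d^{O(d)}\cdot\eps^{-O(d/\eps)}$ such that, in any metric of doubling dimension $d$, every \kmeans{} solution that cannot be improved by swapping at most $\rho$ centres costs at most $1+\eps$ times the optimum.
\end{theorem}

The proof in~\cite{FRS} first filters both solutions and assigns proxies to the discarded centres. It defines two families of pairs among the remaining centres, and follows a walk of shrinking steps to find an open centre near any closed one. It then samples a partition using Talwar's hierarchical decomposition~\cite{Talwar04}, repairs that partition, and bounds the reassignment cost in five separate cases.

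Our proof replaces the filtering, the two families and the walk by a single greedy rule (Lemma~\ref{lem:graph}). The five cases become one inequality (Lemma~\ref{lem:point}). The random decomposition gives way to a few lines of ball growing (Lemma~\ref{lem:separate}), and there is nothing to repair afterwards. No outside result is used. The extensions treated in~\cite{FRS} follow as well.

\begin{theorem}[\cite{FRS}]\label{thm:ext}
Fix $q\ge1$, and let each $i\in\cC$ have an opening cost $g_i\ge0$. Consider minimizing $\sum_{j\in\cX}\delta(j,\cS)^q+\sum_{i\in\cS}g_i$ over $\cS\subseteq\cC$ with $1\le|\cS|\le k$, in a metric of doubling dimension $d$. There is $\rho=d^{O(d)}\cdot\eps^{-O(d/\eps)}$, with constants depending on $q$, such that every solution that cannot be improved by adding at most $\rho$ centres and dropping at most $\rho$ centres is a $(1+\eps)$-approximation.
\end{theorem}

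This includes \kmed{} and, for $k=|\cC|$, \ufl{}.

\subsection{Proof Outline}

Let $\cS$ be a local optimum and $\cO$ a global optimum. We partition $\cS\cup\cO$ into small parts, and test each part by closing its centres from $\cS$ and opening its centres from $\cO$. If a centre of $\cS$ and a centre of $\cO$ lie in the same part, then one of the two is open in \emph{every} test.

Suppose that a data point is served by $s\in\cS$ and by $o\in\cO$. When $s$ is closed, any open centre very near $s$ or very near $o$ is good enough for this point. So we need not keep $s$ and $o$ together. It suffices to keep together some pair whose ends both lie near the set $\{s,o\}$. We select such pairs greedily, shortest first, and regard them as the edges of a graph. The key feature of this rule is that a short edge makes all much longer pairs at its ends unnecessary. Adjacent edges therefore have comparable lengths, which lets us break the graph into small pieces while cutting few edges. A greedy matching is never cut, and it takes care of the points whose edges are cut.

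\paragraph{Sources of the ideas.}
Summing over test swaps is the method of~\cite{Arya04,Kanungo04}. From~\cite{FRS} we keep the overall plan: partition $\cS\cup\cO$ by scale and then by location, keep some pairs together always and others mostly, send each point near one of its two centres, and merge pieces to balance them. Graphs between the two solutions go back to the geometric local search of~\cite{CH12,MR10}. Our greedy rule is related to the greedy spanner~\cite{ADDJS93} and, more closely, to the greedy pair decomposition of Gao and Zhou~\cite{GZ09}. The difference from the latter is that we scan by length and allow both ends of an edge to lie near the \emph{same} end of the pair it replaces. Lemma~\ref{lem:separate} is standard ball growing~\cite{Awerbuch85}; see \cite[Lemma~2]{Bartal21} for a close relative. The zero-sum fact in Section~\ref{sec:balance} is also well known; see~\cite{SST12}. What is new is the graph and the shorter analysis it permits.

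\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:analysis} builds the graph and derives Theorem~\ref{thm:main} from a partitioning theorem, which is proved in Section~\ref{sec:partition}. Section~\ref{sec:ext} proves Theorem~\ref{thm:ext}.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $B(x,r)$ be the closed ball of radius $r$ around $x$. A metric has \emph{doubling dimension} at most $d$ if each ball is contained in the union of $2^d$ balls of half its radius. Rounding up, we take $d$ to be a positive integer. By repeated halving, a ball of radius $R$ is contained in the union of at most $(2R/r)^d$ balls of radius $r$, for any $0<r\le R$. Our parameters are
\begin{equation}\label{eq:param}
 b=\lceil 200/\eps\rceil,\qquad Y=(d\,b^{9b})^{2d},\qquad \rho=Y^2=d^{O(d)}\cdot\eps^{-O(d/\eps)} .
\end{equation}

\begin{algorithm}[h]
\caption{Local search with swaps of size $\rho$}\label{alg:local}
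\begin{algorithmic}
\State Choose any $\cS\subseteq\cC$ of size $k$
\While{some $\cS'\subseteq\cC$ of size $k$ has $|\cS'\setminus\cS|\le\rho$ and $\cost(\cS')<\cost(\cS)$}
\State $\cS\gets\cS'$
\EndWhile
\State \Return $\cS$
\end{algorithmic}
\end{algorithm}

Let $\cS$ be the output of Algorithm~\ref{alg:local} and let $\cO$ be an optimal solution. For $j\in\cX$, let $\sigma(j)\in\cS$ and $\sigma^*(j)\in\cO$ be closest centres to $j$, and put
\[ \delta_j=\delta(j,\sigma(j)),\qquad \delta^*_j=\delta(j,\sigma^*(j)),\qquad r_j=\delta_j+\delta^*_j . \]

We treat $\cS$ and $\cO$ as disjoint, by using two copies of each candidate that lies in both. For $P\subseteq\cS\cup\cO$, the set $\cS\triangle P$ arises from $\cS$ by closing $P\cap\cS$ and opening $P\cap\cO$. Call $P$ \emph{balanced} if $|P\cap\cS|=|P\cap\cO|$. If $P$ is balanced and $|P\cap\cO|\le\rho$, then local optimality gives
\begin{equation}\label{eq:localopt}
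 \cost(\cS\triangle P)\ge\cost(\cS).
\end{equation}
(If $\cS\triangle P$ contains both copies of some candidates, add back centres of $\cS$ until there are $k$ distinct ones. This is a legal swap, and its cost is no greater.)

\section{Local Search Analysis}\label{sec:analysis}

\subsection{A Greedy Graph Between the Two Solutions}

A \emph{pair} is an element $f=(s,o)$ of $\cS\times\cO$. Its \emph{ends} are $s$ and $o$, and its \emph{length} is $|f|=\delta(s,o)$.

\begin{definition}
A pair $e$ \emph{covers} a pair $f$ if $|e|\le|f|$ and each end of $e$ is within distance $|f|/b$ of some end of $f$.
\end{definition}

Scan all pairs in nondecreasing order of length. Add the current pair to a set $E$ unless a member of $E$ already covers it. When a pair is added to $E$, add it also to a set $M$ unless it shares an end with a member of $M$. The result is a bipartite graph $G=(\cS\cup\cO,E)$ and a matching $M\subseteq E$. The members of $E$ are called \emph{edges}.

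\begin{lemma}\label{lem:graph}
The graph $G$ and the matching $M$ have the following properties.
\begin{enumerate}
\item[(a)] Every pair is covered by an edge.
\item[(b)] Every edge $e$ shares an end with an edge of $M$ (possibly $e$ itself) of length at most $|e|$.
\item[(c)] If two distinct edges share an end, then their lengths are positive and differ by a factor of less than $b$.
\item[(d)] For $0<L\le R$, at most $(4bR/L)^{2d}$ edges of length at least $L$ have both ends in any given ball of radius $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold by construction, since a pair covers itself.

For (c), let $e$ be added before $f$, so $|e|\le|f|$. Both ends of $e$ are within $|e|$ of the shared end. As $e$ does not cover $f$, we must have $|e|>|f|/b$.

For (d), the ball is contained in the union of at most $(4bR/L)^d$ balls of radius $L/(2b)$. Label each edge in question by a small ball containing its end in $\cS$ and a small ball containing its end in $\cO$. If two edges had the same label, each end of the earlier one would be within $L/b$ of an end of the later one, and the earlier would cover the later. So all labels are distinct.
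\end{proof}

\subsection{Test Swaps and Proof of Theorem \ref{thm:main}}

A partition of $\cS\cup\cO$ \emph{cuts} an edge if its ends lie in different parts. The test swaps come from the next theorem, whose proof is in Section~\ref{sec:partition}.

\begin{theorem}\label{thm:partition}
For any weights $w:E\to\RR_{\ge0}$, with total weight $w(E)$, there is a partition $\pi$ of $\cS\cup\cO$ such that:
\begin{itemize}
\item every part $P$ satisfies $|P\cap\cS|=|P\cap\cO|\le\rho$;
\item no edge of $M$ is cut;
\item the cut edges have total weight at most $2w(E)/b$.
\end{itemize}
\end{theorem}

For each $j\in\cX$, choose an edge $e_j$ that covers the pair $(\sigma(j),\sigma^*(j))$. That pair has length at most $r_j$. Give each edge $e$ the weight $w(e)=\sum_{j:\,e_j=e}r_j^2$, so that
\begin{equation}\label{eq:weight}
 w(E)=\sum_{j\in\cX}r_j^2\le 2\bigl(\cost(\cS)+\cost(\cO)\bigr).
\end{equation}
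Let $\pi$ be given by Theorem~\ref{thm:partition} for these weights. Let $P_j$ be the part containing $\sigma(j)$, and define
\[ h_j=\min\bigl\{\delta(\sigma(j),\cS\triangle P_j),\ \delta(\sigma^*(j),\cS\triangle P_j)\bigr\}. \]
The next two lemmas show that $h_j$ is usually small, and that it controls the reassignment cost of $j$.

\begin{lemma}\label{lem:near}
For every $j$ we have $h_j\le2r_j$. If $e_j$ is not cut, then $h_j\le r_j/b$.
\end{lemma}

\begin{proof}
An uncut edge has an end in $\cS\triangle P_j$: its end in $\cO$ if the edge lies in $P_j$, and its end in $\cS$ otherwise. Both ends of $e_j$ are within $r_j/b$ of the set $\{\sigma(j),\sigma^*(j)\}$, which gives the second claim. By Lemma~\ref{lem:graph}(b), $e_j$ shares an end with an edge of $M$ of length at most $|e_j|\le r_j$. That edge is uncut, so $h_j\le r_j/b+r_j$.
\end{proof}

Let $\Delta_j^P=\delta(j,\cS\triangle P)^2-\delta_j^2$ be the change in the cost of $j$ when the part $P$ is swapped.

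\begin{lemma}\label{lem:point}
For every $j$ we have $\displaystyle\sum_{P\in\pi}\Delta_j^P\le(\delta^*_j)^2-\delta_j^2+\bigl[(r_j+h_j)^2-r_j^2\bigr]$.
\end{lemma}

\begin{proof}
For $P\ne P_j$ the centre $\sigma(j)$ stays open, so $\Delta_j^P\le0$. If $h_j=\delta(\sigma^*(j),\cS\triangle P_j)$, then $\Delta_j^{P_j}\le(\delta^*_j+h_j)^2-\delta_j^2$.

Otherwise $h_j=\delta(\sigma(j),\cS\triangle P_j)$, so $\Delta_j^{P_j}\le(\delta_j+h_j)^2-\delta_j^2$. In this case $\sigma^*(j)$ has positive distance from $\cS\triangle P_j$, so it lies in a part $P^*\ne P_j$, and $\Delta_j^{P^*}\le(\delta^*_j)^2-\delta_j^2$.

Either way, the sum is at most $(\delta^*_j)^2-\delta_j^2+[(x+h_j)^2-x^2]$ for some $x\in\{\delta_j,\delta^*_j\}$. The bracket is nondecreasing in $x$, and $x\le r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $h_j\le2r_j$, the bracket in Lemma~\ref{lem:point} is at most $4r_jh_j$. By Lemma~\ref{lem:near} and the bound on the weight of the cut edges,
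\begin{equation}\label{eq:detour}
 \sum_{j\in\cX}r_jh_j\;\le\;\frac1b\sum_{j\in\cX}r_j^2+2\sum_{j:\,e_j\text{ is cut}}r_j^2\;\le\;\frac5b\,w(E).
\end{equation}
Now sum Lemma~\ref{lem:point} over $j$, and use \eqref{eq:weight} and $40/b\le\eps/5$. This gives
\begin{equation}\label{eq:total}
 \sum_{P\in\pi}\bigl(\cost(\cS\triangle P)-\cost(\cS)\bigr)\le\cost(\cO)-\cost(\cS)+\frac{\eps}{5}\bigl(\cost(\cS)+\cost(\cO)\bigr).
\end{equation}
The left side is nonnegative by \eqref{eq:localopt}. Hence $\cost(\cS)\le\frac{1+\eps/5}{1-\eps/5}\cost(\cO)\le(1+\eps)\cost(\cO)$.
\end{proof}

\subsection{Running Time Analysis}\label{sec:time}

An iteration of Algorithm~\ref{alg:local} examines $|\cC|^{O(\rho)}$ swaps. To bound the number of iterations we follow~\cite{Arya04} and accept a swap only if it brings the cost below $(1-\frac{\eps}{5k})\cost(\cS)$. The number of iterations is then polynomial in $1/\eps$ and the bit length of the input.

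The derivation of \eqref{eq:total} did not use local optimality, and $\pi$ has at most $k$ parts. So when the modified algorithm stops, the left side of \eqref{eq:total} is at least $-\frac\eps5\cost(\cS)$. We still obtain
\[ \cost(\cS)\le\frac{1+\eps/5}{1-2\eps/5}\,\cost(\cO)\le(1+\eps)\cost(\cO). \]
Thus local search is a PTAS for every fixed $d$.

This also gives a PTAS when the centres may be placed anywhere in $\RR^d$. Indeed, $\RR^d$ has doubling dimension $O(d)$, and for fixed $d$ and $\eps$ one can compute in polynomial time a candidate set that contains a $(1+\eps)$-approximate solution~\cite{Matousek00}.

\section{The Partitioning Scheme: Proof of Theorem \ref{thm:partition}}\label{sec:partition}

We discard some edges outside $M$ so that what remains of $G$ has small components. We then merge the components into balanced parts.

\subsection{Growing Balls}

\begin{lemma}\label{lem:separate}
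Let finitely many items with nonnegative weights be placed at points of a metric space of doubling dimension at most $t$, where $t$ is a positive integer, and let $\Lambda>0$. One can discard at most a $1/b$ fraction of the total weight and divide the other items into groups, so that each group lies in a ball of radius $2tb\Lambda$ and items in different groups are more than $\Lambda$ apart.
\end{lemma}

\begin{proof}
Discard the items of weight zero. Let $W(x,r)$ be the weight of the items in $B(x,r)$. Put $R=tb\Lambda$ and choose $x$ to maximize $W(x,R)$. By the doubling property,
\[ W(x,2R)\le2^t\,W(x,R)\le(1+1/b)^{tb}\,W(x,R). \]
It takes $tb$ steps of size $\Lambda$ to go from $R$ to $2R$. So some $r\in[R,2R]$ satisfies $W(x,r+\Lambda)\le(1+1/b)W(x,r)$. Make the items in $B(x,r)$ a group, discard the other items in $B(x,r+\Lambda)$, and repeat on the items outside $B(x,r+\Lambda)$. Each round forms a nonempty group and discards at most $1/b$ times its weight.
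\end{proof}

\subsection{Breaking the Graph into Small Pieces}

Call two edges of $E\setminus M$ \emph{neighbours} if they share an end, or if each shares an end with the same edge of $M$. By Lemma~\ref{lem:graph}(b) and (c), the edges of $E\setminus M$ have positive lengths, and the lengths of neighbours differ by a factor of less than $b^2$.

\paragraph{Step 1: Grouping by length.}
Place each $e\in E\setminus M$, with its weight $w(e)$, at the point $\log_b|e|$ of the real line. Apply Lemma~\ref{lem:separate} with $t=1$ and $\Lambda=2$, and call the groups \emph{bands}. Neighbours are placed less than $2$ apart, so two neighbours that are not discarded lie in the same band. A band lies in an interval of length $8b$, so its edges have lengths in $[L,\,b^{8b}L]$ for some $L>0$.

\paragraph{Step 2: Grouping by location.}
Treat each band separately, with its own value of $L$. Place each of its edges at that edge's end in $\cS$. Apply Lemma~\ref{lem:separate} in $(V,\delta)$ with $t=d$ and $\Lambda=b^{8b+2}L$, and call the groups \emph{cells}.

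Two neighbours in the band are connected directly or through an edge of $M$, whose length is at most $b\cdot b^{8b}L$ by Lemma~\ref{lem:graph}(c). They are therefore placed at most $(b+2)b^{8b}L\le\Lambda$ apart. If neither is discarded, they lie in the same cell.

All ends of the edges in a cell lie in a ball of radius $2db\Lambda+\Lambda\le4db\Lambda$. By Lemma~\ref{lem:graph}(d), the number of edges in a cell is at most
\[ \bigl(16\,d\,b^{8b+4}\bigr)^{2d}\le Y/4 . \]

\paragraph{The pieces.}
Delete from $G$ the edges discarded in the two steps, and call the vertex sets of the resulting components \emph{pieces}. The deleted edges lie outside $M$ and have total weight at most $2w(E)/b$. Only deleted edges can be cut by the partition into pieces.

Since $M$ is a matching, any two surviving edges of $E\setminus M$ in the same piece are linked by a chain of surviving neighbours. So they all lie in one cell. Each such edge accounts for at most four centres, namely its ends and their partners in $M$. A piece without such an edge has at most two centres. Hence every piece has at most $Y$ centres.

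\subsection{Balancing the Pieces}\label{sec:balance}

The \emph{imbalance} of a piece $A$ is $|A\cap\cO|-|A\cap\cS|$. The imbalances are integers in $[-Y,Y]$, and they sum to zero. List the pieces one at a time, choosing a piece of negative imbalance when the running sum is positive, and a piece of nonnegative imbalance otherwise. This is always possible because the total is zero.

The running sum starts and ends at $0$ and stays in $\{1-Y,\dots,Y\}$, so it repeats a value within the first $2Y$ steps. The pieces listed between two equal values have a balanced union with at most $2Y^2$ centres, and so at most $Y^2=\rho$ on each side. Make this union a part of $\pi$, and repeat with the remaining pieces. Merging pieces cuts no new edge, so Theorem~\ref{thm:partition} is proved.\qed

\section{Extending to Other Powers and Opening Costs}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
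Take $b=\lceil5\cdot6^{q+1}/\eps\rceil$ in \eqref{eq:param}, let $\cost$ denote the new objective, and use $r_j^q$ in place of $r_j^2$ in the weights. Then $w(E)\le2^{q-1}(\cost(\cS)+\cost(\cO))$.

The sizes of $\cS$ and $\cO$ may now differ, which matters only in Section~\ref{sec:balance}. There we pad the smaller solution with dummy elements, each forming its own piece, and we remove the dummies after merging. Each $\cS\triangle P$ then has at most $\max\{|\cS|,|\cO|\}\le k$ centres. It is nonempty, as it contains an end of each edge of $M$. So \eqref{eq:localopt} holds for every part.

Lemma~\ref{lem:near} is unchanged. Lemma~\ref{lem:point} holds with $q$th powers, because $(x+h)^q-x^q$ is nondecreasing in $x\ge0$. For $0\le h\le2r$, convexity in $h$ gives $(r+h)^q-r^q\le3^qr^{q-1}h$. As in \eqref{eq:detour}, we have $\sum_jr_j^{q-1}h_j\le5w(E)/b$. The brackets in Lemma~\ref{lem:point} therefore sum to at most
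\[ \frac{5\cdot3^q}{b}\,w(E)\le\frac\eps5\bigl(\cost(\cS)+\cost(\cO)\bigr). \]
Each centre lies in exactly one part, so the changes in opening cost sum to at most $\sum_{i\in\cO}g_i-\sum_{i\in\cS}g_i$. Thus \eqref{eq:total} holds for the new objective, and the theorem follows as before.
\end{proof}

There are again at most $k$ parts, so the polynomial-time variant of Section~\ref{sec:time} applies here too.

\section{Conclusion}

The guarantee for local search in doubling metrics follows from a greedy graph and two rounds of ball growing. The dimension is used only in Lemma~\ref{lem:graph}(d) and in Step~2. The exponential dependence of $\rho$ on $1/\eps$ comes entirely from the range of lengths within a band in Step~1. Our bound on $\rho$ matches that of~\cite{FRS}; we have not tried to recover the polynomial dependence on $1/\eps$ that~\cite{CKM} obtains in Euclidean space.

\end{document}
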